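# Flows near compact invariant sets: the classification for semiflows and its sharpness in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teixeira proved that one of twenty eight phenomena must occur near a compact invariant set of a flow on a locally compact, connected metric space. We prove this classification, with stronger conclusions, for asymptotically compact semiflows on arbitrary metric spaces. We then determine exactly which combinations of the twenty eight conditions can occur, and realize each of them by a $C^\infty$ flow on every manifold of dimension at least three. In particular each condition occurs alone, at an equilibrium. This answers Teixeira's question on smooth independent realizations, in the least possible dimension. We also prove in ZFC the decomposition of the sets of periodic orbits and of aperiodic minimal sets that he derived from the Continuum Hypothesis.

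*Keywords:* compact invariant sets, minimal sets, semiflows, orbits of infinite height, plugs, renormalization.

**Contents.** 1. Introduction. 2. Definitions and basic results. 3. Presentation of the main results. Corollary. 4. Special orbital structures. 5. Lemmas. 6. Proof of the classification. 7. Independent realizations. Examples. 8. Proofs of Lemmas 4 and 5.

## 1. Introduction

The Ura–Kimura–Bhatia theorem [UK, BS] gives four alternatives for a flow on a locally compact space near a compact invariant set $K$. Teixeira [T] refined them, for connected spaces, into twenty eight conditions forming five groups. Twelve of these conditions are exceptional: they involve infinite decreasing chains of orbit closures, called shells and trees.

We improve this result in two directions.

First, local compactness, connectedness and invertibility of the flow can all be dropped (Theorem 1). Only Rybakowski's asymptotic compactness condition [R] near $K$ is needed, the usual one for parabolic and delay equations. The conclusions also become stronger. In the exceptional case every orbit that remains near $K$ has a shell or a tree in its closure, and the trees take one of two definite forms. The cardinality statements become statements about Cantor sets.

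Second, we find all logical relations among the conditions (Theorem 2). The exceptional conditions are realized in [T] only by restricting a smooth flow to a compact invariant subset. A sequel is announced there, with such examples in ambient dimensions 3 to 6 and smooth examples for the other sixteen conditions. Whether the exceptional conditions can occur separately for a $C^r$ flow, $r\ge1$, on a compact manifold is left open in [T, Section 7]. We show that they do, with $r=\infty$ and already on $\mathbb S^3$. The hardest step is to produce a shell, and no tree, around a periodic orbit in dimension three.

*Earlier work used.* Sections 5 and 6 follow the scheme of [T], with its counting arguments replaced by descriptive set theory. That minimal sets form a $G_\delta$ is folklore; see [F] for a recent instance. The examples of [T] come from flows without minimal sets on open surfaces [I, BM], and K. Kuperberg has announced related flows on open 3-manifolds [Ku2]. Section 8.1 nests Wilson plugs [W], in the spirit of the self-insertion of [Ku1]. Section 8.2 adapts the method of Berger, Gourmelon and Helfter [BGH], and Section 8.3 iterates it in the manner of Anosov and Katok [AK]. Example 1 is a classical cylinder flow [GH], akin to the hedgehogs of [PM].

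## 2. Definitions and basic results

Let $(t,x)\mapsto x_t$, $t\ge0$, be a continuous semiflow on a metric space $M$. An *orbit* is a map $\gamma:\mathbb R\to M$ with $\gamma(s)_t=\gamma(s+t)$; we also write $\gamma$ for its image. Negative half-orbits are defined in the same way on $(-\infty,0]$. A set is *invariant* if it is a union of orbits. Put $|Y|_K=\sup_{y\in Y}\operatorname{dist}(y,K)$.

A closed set $N$ is *admissible* if $(x_j)_{t_j}$ has a convergent subsequence whenever $t_j\to\infty$ and the trajectory of $x_j$ over $[0,t_j]$ lies in $N$. Compact sets are admissible.

Throughout, $K$ is a nonvoid compact invariant set with an admissible neighbourhood $N$. We use the following standard facts [R, Chapter I].

* By a diagonal argument, a subsequence of such trajectory segments converges to a negative half-orbit in $N$.
* The union $S$ of all orbits in $N$ is compact. A half-orbit in $N$ tends to its limit set, which is a nonvoid compact invariant subset of $S$.
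* Trajectories starting nearer and nearer to $K$ stay near $K$ for longer and longer times.

Write $\mathrm{CMin}(A)$ for the compact minimal sets contained in $A$, with the Hausdorff metric $d_H$. This is the disjoint union of $\mathrm{Eq}(A)$, $\mathrm{Per}(A)$ and $\mathrm{Am}(A)$: equilibria, periodic orbits and aperiodic minimal sets. A minimal set that meets $K$ lies in $K$.

A family is *$\mathfrak c$-dense in itself* if each of its nonvoid open subsets has at least $\mathfrak c$ elements. It *accumulates on $K$* if it contains a sequence $d_H$-converging to a compact connected invariant subset of $\operatorname{bd}K$.

The set $K$ is:

* an *attractor* if it is Lyapunov stable and all nearby points tend to $K$;
* a *repeller* if, for some neighbourhood $U$, every point of $U\setminus K$ leaves $U$ in positive time;
* *stagnant* if some point outside $K$ tends to $K$, and some negative half-orbit ending outside $K$ tends to $K$ in negative time;
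* *isolated from minimals* if $\mathrm{CMin}(U\setminus K)=\emptyset$ for some neighbourhood $U$.

For flows on locally compact spaces these agree with the notions of [T] (for repellers, see Lemma 1).

## 3. Presentation of the main results. Corollary

Shells and trees are defined in Section 4. For a compact invariant set $X$, consider these statements.

* $1.X$: $X$ is an attractor.
* $2.X$: $X$ is a repeller.
* $3.X$: $X$ is isolated from minimals and stagnant.
* $4.X$, $5.X$, $6.X$: $X$ is isolated from minimals and there is, respectively, an $X$-$\alpha$ shell, an $X$-$\omega$ shell, an $X$-tree.

Teixeira's conditions on $K$ form five groups.

**I.** Condition **1**, which is $1.K$.

**II.** Condition **2**, which is $2.K$.

**III.** Conditions **3**–**6**, which are $3.K$–$6.K$.

**IV.** Conditions **7.i**, **8.i**, **9.i**, for $1\le i\le6$. The members $X$ of $\mathrm{Eq}(M\setminus K)$, $\mathrm{Per}(M\setminus K)$, $\mathrm{Am}(M\setminus K)$, respectively, that satisfy $i.X$ accumulate on $K$.

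**V.** Conditions **10.1**–**10.4**. For some open $U\supset K$, the family $\mathrm{CMin}(U\setminus K)$ is $\mathfrak c$-dense in itself, and:

* **10.1**, **10.2**, **10.3**: the family $\mathrm{Eq}(U\setminus K)$, $\mathrm{Per}(U\setminus K)$, $\mathrm{Am}(U\setminus K)$, respectively, is $\mathfrak c$-dense in itself and accumulates on $K$.
* **10.4**: there are relatively open $P\subset\mathrm{Per}(U\setminus K)$ and $A\subset\mathrm{Am}(U\setminus K)$, both $\mathfrak c$-dense in themselves and accumulating on $K$, with the following property. If $\Lambda_n\in P\cup A$ and $\operatorname{dist}(\Lambda_n,K)\to0$, then $|\Lambda_n|_K\to0$; if moreover $\Lambda_n\in P$, the periods tend to infinity.

**Theorem 1.** *Let $K$ be a compact invariant set of a continuous semiflow on a metric space. Suppose that $K$ is not open and has an admissible neighbourhood. Then at least one of the twenty eight conditions holds, and all those that hold belong to the same group. Moreover:*

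*(a) If this group is III and condition 3 fails, then $K$ has a neighbourhood $U$ such that the closure of every orbit in $U$ not contained in $K$ contains a shell, a linear tree or a split tree.*

*(b) If this group is V, then $U$ can be chosen so that every nonvoid open subset of the $\mathfrak c$-dense families in question contains a Cantor set.*

A nonvoid compact proper subset of a connected space is not open, so this contains [T, Theorem 1].

**Theorem 2.** *For a set $\mathcal S$ of these conditions, the following are equivalent.*

*(i) Some $K$ as in Theorem 1 satisfies the conditions in $\mathcal S$ and no others.*

*(ii) $\mathcal S$ is nonvoid, lies in one group, and contains 3 if it contains both 4 and 5.*

*(iii) Every $C^\infty$ manifold of dimension at least three carries a compactly supported $C^\infty$ vector field with a finite set $K$ of equilibria that satisfies the conditions in $\mathcal S$ and no others.*

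*In (iii), $K$ can be taken to be one point, except possibly when $\mathcal S$ consists of several conditions of group III.*

Thus no condition can be discarded, even for smooth flows on $\mathbb S^3$. The dimension is optimal. By Schwartz's theorem [S], a compact aperiodic minimal set of a $C^2$ flow on a connected surface is the whole surface, and this excludes the conditions 9.i.

Theorem 2 rests on the next result.

**Theorem 3.** *Fix $n\ge3$, $i\in\{1,\dots,6\}$, and one of the three kinds of minimal set. There is a compactly supported $C^\infty$ vector field on $\mathbb R^n$ with a minimal set $\Gamma$ of that kind which satisfies $i.\Gamma$ and no other of $1.\Gamma$–$6.\Gamma$. All other compact minimal sets are non-isolated equilibria. For $i=4,6$, no orbit outside $\Gamma$ tends to $\Gamma$ in negative time.*

The following proves, without the Continuum Hypothesis, statements I and II of [T, Section 6].

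**Corollary.** *For a flow on a locally compact separable metric space, each of $\mathrm{Per}(M)$ and $\mathrm{Am}(M)$ is the union of a countable set and a set whose nonvoid open subsets all contain Cantor sets.*

## 4. Special orbital structures

All orbits in this section are relatively compact and not contained in $K$. Write $\gamma\succ\zeta$ if $\zeta\subset\alpha(\gamma)\cup\omega(\gamma)$.

A *$K$-$\alpha$ shell* is a sequence of orbits $\gamma_n$, each tending to $K$ in positive time, with
$$\gamma_{n+1}\subset\alpha(\gamma_n),\qquad \gamma_{n+1}\not\succ\gamma_n,\qquad |\gamma_n|_K\to0 .$$
Exchanging the two directions of time defines a *$K$-$\omega$ shell*.

A *$K$-tree* is a family of orbits $\gamma_b$, indexed by finite binary words, with
$$\gamma_{b0}\subset\alpha(\gamma_b),\qquad \gamma_{b1}\subset\omega(\gamma_b),\qquad \gamma_{b0}\not\succ\gamma_b,\qquad\gamma_{b1}\not\succ\gamma_b,$$
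and with $|\gamma_b|_K\to0$ along every infinite branch. These are the definitions of [T].

We call a tree *linear* if $\gamma_b$ depends only on the length of $b$. We call it *split* if all orbits in each $\alpha(\gamma_b)\cap\omega(\gamma_b)$ lie in $K$; the $\gamma_b$ are then pairwise distinct.

The requirements $\not\succ$ and $|\cdot|_K\to0$ hold automatically if $|\cdot|_K$ is at least halved at each step. Every shell or tree contains one that lies in any prescribed neighbourhood of $K$. Hence all twenty eight conditions are local.

## 5. Lemmas

**Lemma 1.** *$K$ is an attractor if and only if some neighbourhood of $K$ contains no negative half-orbit ending outside $K$.*

*Proof.* Let $K$ be an attractor, and take a negative half-orbit in a closed neighbourhood $U\subset N$ contained in the basin. Its limit set is compact, invariant and attracted to $K$, so it meets $K$. By stability the half-orbit ends in $K$.

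Conversely, let $V=\{\operatorname{dist}(\cdot,K)\le\delta\}\subset N$ lie in a neighbourhood as in the statement. If points arbitrarily near $K$ reached distance $\delta$, their first hitting times would tend to infinity. In the limit we would obtain a negative half-orbit in $V$ ending at distance $\delta$. So points near $K$ stay in $V$, and $K$ is stable because $\delta$ is arbitrarily small. Their $\omega$-limit sets are invariant subsets of $V$, hence lie in $K$. ∎

Call a compact invariant set *essential* if it is not contained in $K$.

**Lemma 2.** *Suppose $K$ is not stagnant.*

*(a) If $K$ is neither an attractor nor a repeller, every neighbourhood of $K$ contains an essential set.*

*(b) If a limit set $L$ of an orbit $\gamma\subset N$ is essential and meets $K$, then $L$ contains essential sets in every neighbourhood of $K$.*

*Proof.* Suppose a closed set $V\subset N$ contains a positive half-orbit starting outside $K$ and a negative one ending outside $K$. Since $K$ is not stagnant, one of their limit sets is essential. With Lemma 1 this gives (a).

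For (b), take $V=\{\operatorname{dist}(\cdot,K)\le\delta\}\subset N$ with $\delta<|L|_K$. Choose times $s_j$, tending to the end of $\mathbb R$ that defines $L$, with $\operatorname{dist}(\gamma(s_j),K)\to0$. As $L\not\subset V$, the components $[a_j,b_j]\ni s_j$ of $\gamma^{-1}(V)$ are eventually compact and tend to the same end. Also $b_j-s_j\to\infty$.

The points $\gamma(a_j)$ and $\gamma(b_j)$ are at distance $\delta$ from $K$. Passing to subsequences, they converge to the start of a positive half-orbit and to the end of a negative half-orbit, both in $V\cap L$. The first paragraph applies. ∎

**Lemma 3.** *Let $S$ be a compact invariant set, and $\mathcal C$ the compact $d_H$-space of its nonvoid compact invariant subsets.*

*(a) The minimal sets contained in open neighbourhoods of $\Lambda\in\mathrm{CMin}(S)$ form a neighbourhood base of $\Lambda$ in $\mathrm{CMin}(S)$.*

*(b) The set $\mathrm{Eq}(S)$ is closed in $\mathcal C$, and so is its union with the periodic orbits of period at most $T$.*

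*(c) The sets $\mathrm{CMin}(S)$ and $\mathrm{Am}(S)$ are $G_\delta$ in $\mathcal C$, and $\mathrm{Per}(S)$ is $F_\sigma$.*

*Proof.* (a) If $Y_j\in\mathcal C$ and $|Y_j|_\Lambda\to0$, every limit point of $(Y_j)$ is an invariant subset of $\Lambda$, hence equals $\Lambda$.

(b) The first claim is clear. The second set consists of the trajectories over $[0,T]$ of those $x$ with $x_t=x$ for some $t\in[T/2,T]$. It is therefore compact.

(c) For each $k$, consider the $Y\in\mathcal C$ that contain some $Y'\in\mathcal C$ with $d_H(Y,Y')\ge1/k$. They form a closed set, by compactness. The union of these closed sets is the complement of $\mathrm{CMin}(S)$. The rest follows from (b). ∎

We shall use two classical facts [Ke, 3.11 and 13.6]. A $G_\delta$ subset of a Polish space is Polish. An uncountable Borel subset of a Polish space contains a Cantor set.

## 6. Proof of the classification

*Synopsis.* We first separate the groups. We then treat the case where $K$ is isolated from minimals (A), and apply it to the minimal sets near $K$ in the opposite case (B).

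**Proof of Theorem 1.** Conditions 1 and 2 exclude each other because $K$ is not open. By Lemma 1 and the definition of a repeller, each of them excludes stagnation. Each also excludes essential sets arbitrarily near $K$, and hence all remaining conditions.

Group III excludes IV and V, since only in III is $K$ isolated from minimals. A minimal set satisfying any of $1.X$–$6.X$ is isolated in $\mathrm{CMin}(M)$, so IV excludes V.

*Case A: $K$ is isolated from minimals.* This part does not use that $K$ is not open. Assume 1, 2 and 3 fail, so that $K$ is not stagnant. Take a closed neighbourhood $U\subset N$ with $\mathrm{CMin}(U\setminus K)=\emptyset$. Every nonvoid compact invariant subset of $U$ meets $K$.

By Lemma 2(a), $U$ contains essential sets. Let $Y$ be any of them. It suffices to find a shell, a linear tree or a split tree in $Y$. An orbit in $Y$ not contained in $K$ has at least one essential limit set. Call it *two-sided* if both are essential.

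Suppose some essential $Y'\subset Y$ has no two-sided orbit. Then each orbit of $Y'$ not contained in $K$ tends to $K$ in exactly one direction of time. This direction is the same for all of them, since $K$ is not stagnant. Repeated use of Lemma 2(b), halving $|\cdot|_K$ each time, gives a shell.

Otherwise every essential subset of $Y$ contains a two-sided orbit. By Lemma 2(b) it then contains essential subsets arbitrarily near $K$. There are two possibilities.

* Every essential subset of $Y$ contains an orbit $\gamma$ such that $\alpha(\gamma)\cap\omega(\gamma)$ contains an essential set. Choose such orbits successively, with $\gamma_{n+1}\subset\alpha(\gamma_n)\cap\omega(\gamma_n)$ and $|\gamma_{n+1}|_K\le|\gamma_n|_K/2$. This gives a linear tree.
* Some essential $Y'\subset Y$ contains no such orbit. In $Y'$ choose two-sided orbits $\gamma_{b0}\subset\alpha(\gamma_b)$ and $\gamma_{b1}\subset\omega(\gamma_b)$, again halving $|\cdot|_K$. This gives a split tree.

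So one of 4, 5, 6 holds, and (a) is proved.

*Case B: $K$ is not isolated from minimals.* Minimal sets are connected. So, by compactness of $\mathcal C$, any sequence of minimal sets $\Lambda_n\subset N\setminus K$ with $|\Lambda_n|_K\to0$ accumulates on $K$.

*B.1.* Suppose such a sequence can be chosen with every $\Lambda_n$ isolated from minimals. By Case A, each $\Lambda_n\subset\operatorname{int}N$ satisfies one of $1.X$–$6.X$. The pigeonhole principle gives a condition of group IV.

*B.2.* Otherwise there is an open $U$, with $K\subset U\subset N$, such that $\mathfrak M=\mathrm{CMin}(U\setminus K)$ has no isolated points (Lemma 3(a)). By Lemma 3(c), $\mathfrak M$ is Polish. So each of its nonvoid open subsets is uncountable and contains a Cantor set. Its subfamilies Eq, Per and Am are Borel, so their open subsets are countable or contain Cantor sets. This gives (b).

Assume 10.1, 10.2 and 10.3 all fail. Suppose one of the three subfamilies accumulates on $K$. Then, arbitrarily near $K$, it has members that are *thin*, meaning that some neighbourhood contains only countably many members of that subfamily.

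At least one subfamily accumulates on $K$. If Eq does, the neighbourhoods of thin equilibria contain other kinds of minimal sets. So Per or Am accumulates on $K$.

Suppose Am does. Choose thin $\Gamma_n\in\mathrm{Am}$ with $|\Gamma_n|_K\to0$. By Lemma 3, there are open sets $O_n$ with $\Gamma_n\subset O_n\subset U$ such that:

* $\operatorname{dist}(O_n,K)>0$ and $|O_n|_K\to0$;
* $\mathrm{Am}(O_n)$ is countable;
* $O_n$ contains no equilibrium and no periodic orbit of period at most $n$.

Every nonvoid open subset of $\mathrm{CMin}(O_n)$ then contains uncountably many periodic orbits. Hence $P=\bigcup_n\mathrm{Per}(O_n)$ is open in Per, is $\mathfrak c$-dense in itself, and accumulates on $K$. A member of $P$ at a small distance from $K$ lies in some $O_n$ with $n$ large. So $P$ has all the properties required in 10.4, and in particular Per accumulates on $K$.

If Per accumulates on $K$, the same argument with thin periodic orbits, omitting the clause on periods, produces $A$. In particular Am then accumulates on $K$. Thus both $P$ and $A$ exist, and 10.4 holds. ∎

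**Proof of the Corollary.** The hyperspace of nonvoid compact subsets of $M$ is Polish. Applying Lemma 3 along a compact exhaustion of $M$ shows that $\mathrm{Per}(M)$ and $\mathrm{Am}(M)$ are Borel. From each, remove the union of its countable open subsets, which is countable. Every nonvoid open subset of the remainder is Borel and uncountable. ∎

## 7. Independent realizations. Examples

Put $\mathbb T=\mathbb R/\mathbb Z$. The two main constructions are proved in Section 8.

**Lemma 4.** *There are two $C^\infty$ vector fields on $\mathbb R^3$, each with a single zero $p$, with the following properties. For both, every neighbourhood of $p$ contains another orbit, and no other orbit tends to $p$ in negative time. Moreover, for a neighbourhood $C$ of $p$:*

*(tree) for the first field, $C$ contains no other minimal set, and no other orbit tends to $p$ in positive time;*

*(shell) for the second field, every positive half-orbit in $C$ tends to $p$.*

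**Lemma 5.** *There is a $C^\infty$ vector field on $\mathbb T^2\times[0,1]$ that differs from a constant irrational field on $\mathbb T^2$ by a field flat along $K=\mathbb T^2\times\{0\}$, and such that:*

*(a) no orbit outside $K$ tends to $K$ in negative time;*

*(b) every orbit contained in $\mathbb T^2\times[0,1/4]$ tends to $K$ in positive time;*

*(c) $K$ is not an attractor.*

In all three cases the invariant set is isolated from minimals, and conditions 1, 2 and 3 fail. For the first field of Lemma 4, conditions 4 and 5 fail as well, so Theorem 1 gives 6. For the other two fields, 5 and 6 fail, so Theorem 1 gives 4.

**Example 1.** Choose an irrational $\beta$ and integers $p_k$ and $0<q_1<q_2<\cdots$ such that $\delta_k=q_k\beta-p_k$ satisfies $|\delta_k|\le q_k^{-k}$. On $\mathbb T^2\times[0,\infty)$ take the smooth field
$$\partial_a+\beta\partial_b+f(a,b)e^{-1/y}\partial_y,\qquad f=\sum_k\delta_k\cos2\pi(q_kb-p_ka).$$
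The coordinate $u=\int_1^y e^{1/s}ds$ satisfies $\dot u=f$. Over time $\pm q_m$ it changes by at most
$$\sum_k\operatorname{dist}(q_m\delta_k,\mathbb Z)\le|\delta_m|\sum_{k<m}q_k+q_m\sum_{k\ge m}|\delta_k|\longrightarrow0 .$$
So every point is recurrent in both directions.

If $u$ were bounded on an orbit, the Gottschalk–Hedlund theorem [GH] would make $f$ the derivative, along the linear flow, of a continuous function on $\mathbb T^2$. That function would have infinitely many Fourier coefficients of modulus $1/4\pi$, which is impossible. Hence $\{y=0\}$ is isolated from minimals and conditions 1–5 fail. By Theorem 1, condition 6 holds.

**Proof of Theorem 3.** Reversing time takes $i=1,4$ to $i=2,5$, so consider $i\in\{1,3,4,6\}$. We first give local models in $\mathbb R^3$.

For $i=1,3$, use hyperbolic sinks and saddles, which may be equilibria or periodic orbits. For the aperiodic kind, add $-y\partial_y$ or $y^2\partial_y$ to an irrational field on $\mathbb T^2\times\mathbb R$. In these models $\Gamma$ contains every orbit that stays near it, so there are no shells or trees.

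For $i=4,6$ and an equilibrium, use Lemma 4. For the other two kinds, use Lemma 5 and Example 1. Reflection in $y=0$ gives a field near a minimal torus. The map $(a,b,y)\mapsto(a,ye^{2\pi ib})$ gives a field near a periodic orbit. Both fields are smooth by flatness, and both domains embed in $\mathbb R^3$.

For $n>3$, take the product with $\dot w=-w$ on $\mathbb R^{n-3}$. This creates no new negative half-orbits near $\Gamma$, and preserves the stated properties.

Finally, multiply the field by a nonnegative function that is positive exactly on the interior of a small compact smooth neighbourhood of $\Gamma$. The new minimal sets are non-isolated equilibria. ∎

**Proof of Theorem 2.** Clearly (iii) implies (i). Theorem 1 shows that (i) implies (ii), because an $\alpha$ shell and an $\omega$ shell together make $K$ stagnant.

Assume (ii). The conditions are local, so we work in $\mathbb R^n$ and cut off away from $K$. By Theorem 1 we need only check the conditions in the group of $\mathcal S$. Groups I and II are covered by Theorem 3.

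*Group III.* Put the equilibrium models for $i\in\mathcal S$ in disjoint balls, and let $K$ be the set of their distinguished equilibria. If $3\notin\mathcal S$ and $5\in\mathcal S$, reverse time in the model for $i=6$. Then $K$ is stagnant exactly when $3\in\mathcal S$. A small shell or tree lies in a single ball, so exactly the conditions in $\mathcal S$ hold.

*Group IV.* Take disjoint balls converging to a point $p$. Put in them the models corresponding to the members of $\mathcal S$, each infinitely often. Multiply the models by positive constants tending to zero so fast that their sum is smooth. The only isolated minimal sets are the distinguished ones, so $K=\{p\}$ satisfies exactly $\mathcal S$.

*Group V.* A transverse contraction adds no minimal sets, so take $n=3$. Use cylindrical coordinates $(r,\vartheta,z)$ and let $K=\{0\}$. The field $\partial_\vartheta+\chi\partial_z$ realizes $\{10.1\}$, $\{10.2\}$, $\{10.1,10.2\}$ for $\chi=r^2$, $z^2$, $r^2z^2$, respectively.

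Now suppose $\mathcal S$ contains 10.3 or 10.4. Take disjoint closed discs $D_k$ in the half-plane $r>0$ converging to the origin. Let $\chi\ge0$ be smooth and rotationally invariant, vanishing exactly on the solid tori over the $D_k$, at the origin, and, if $10.1\in\mathcal S$, on the axis.

In polar coordinates $(s,\xi)$, $s\le1$, on $D_k$, add the field $\eta_k(\lambda(s)\partial_\xi+\mu(s)\partial_s)$. Here the $\eta_k$ are positive rationals tending to zero fast enough for smoothness, and $\mu\ge0$. The zeros of $\mu$, and the values of $\lambda$ on them, are as follows.

* The point $s=1$, where both functions vanish to infinite order.
* A band on which $\lambda$ is an irrational constant. If $10.2\notin\mathcal S$, the band is $[0,1/4]$. Otherwise it is $[1/8,1/4]$, and also $\lambda=\mu=0$ on $[0,1/16]$.
* If $10.4\in\mathcal S$, the point $1/2$, with $\lambda=1$.
* If $10.3\notin\mathcal S$, an irrational $s_0\in(1/2,1)$ and a sequence of rationals converging to it, with $\lambda(s)=s$ at these points.

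All minimal sets lie on the axis or over the zeros of $\mu$, and none is isolated. Condition 10.1 holds exactly when $\chi$ vanishes on the axis. Condition 10.2 fails exactly when the band reaches $s=0$, making the core circles isolated among periodic orbits. Condition 10.3 fails exactly when the tori $s=s_0$ are present, since they are isolated among aperiodic minimal sets.

If $10.4\in\mathcal S$, take for $A$ the tori in the bands and for $P$ the periodic orbits on $s=1/2$, whose periods are at least $2\pi/\eta_k$. If $10.4\notin\mathcal S$, all periods equal $2\pi$, so 10.4 fails. ∎

## 8. Proofs of Lemmas 4 and 5

### 8.1. A self-similar plug: proof of Lemma 4

**The Wilson plug.** Let $D$ be the closed disc of radius 4, with polar coordinates $(r,\vartheta)$. Put $w=r-2$ and $C=D\times[-2,2]$, with vertical coordinate $z$.

In the $(w,z)$-plane take a smooth convex disc $Q\subset(-1/4,1/4)^2$, symmetric in both axes, whose boundary contains vertical segments at $w=\pm c$. Put $Z_\pm=Q+(0,\pm1)$. Let
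$$W=f(w,z)\partial_\vartheta+g(w,z)\partial_z$$
equal $\partial_z$ near the axis and near $\partial C$. We require that $f$ be odd in $z$ and equal to $-z$ for $|w|,|z|\le3/2$. We require that $g$ be even in $z$, take values in $[0,1]$, and vanish exactly on $Z_+\cup Z_-$.

Let $T=\{|w|\le c\}\subset D$. By symmetry, the orbit entering at $(x,-2)$ with $x\notin T$ exits at $(x,2)$. For $x\in T$, the orbits through $(x,-2)$ and $(x,2)$ stay in $C$ in positive and negative time, respectively. Every half-orbit that stays in $C$ is, or tends to, a periodic orbit over $Z_\pm$. The function $u=\max(|w|-c,0)$ is a first integral, and $u<2$.

**A transversal.** The surface
$$\Sigma=\{w=z\vartheta,\quad -1<\vartheta<\min(1,z^2),\quad |z|<3/2\}$$
is transverse to $W$, because $W(w-z\vartheta)=z^2-g\vartheta>0$ on it. Over $\{|w|\le1/4,\ 2/3\le|z|<3/2\}$ it is the graph $\vartheta=w/z$.

For the tree, put $Z'_\pm=Z_\pm$. For the shell, put $Z'_\pm=Z_\pm+\{0\}\times[-1/20,0]$. Lift these two smooth discs to $\Sigma$. Join them by a narrow band in $\Sigma\cap\{|w|<c\}$, running vertically between them at slightly negative values of $\vartheta$. This gives a smooth disc $\Delta$. Removing a small open disc from the band leaves an annulus $A$ with these properties:

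1. $A$ meets every periodic orbit of $W$.
2. $A$ meets no orbit that leaves $C$ through the top. For the tree, it also meets no orbit that enters through the bottom.
3. For the shell, $A$ meets every positive half-orbit that stays in $C$.

For (3), such a half-orbit is periodic or approaches $Z_+$ or $Z_-$ from below, so it eventually crosses $\Sigma$ over $Z'_\pm$.

**The insertion.** Choose an embedding $h_0:D\to\Sigma$ that takes $T$ onto $A$ and $\{w\le c\}$ onto $\Delta$. The Lipschitz function $u\circ h_0$ vanishes on $\{w\le c\}$. After a radial reparametrization that preserves $T$ and compresses $\{w\ge c\}$, we therefore have
$$u(h_0(x))\le u(x)/2\qquad(x\in D).\tag{8.1}$$
For small $\kappa>0$, flowing $h_0(x)$ for time $\kappa z$ defines an embedding $h:C\to\operatorname{int}C$ with $h_*\partial_z=\kappa W$.

There is a diffeomorphism $\psi$ of $C$, equal to the identity near $\partial C$, such that $\psi\circ h$ is $h$ precomposed with a small homothety. Replace $W$ and $h$ by $\psi_*W$ and $\psi\circ h$. All the above is transported by $\psi$, and $h$ is now a contraction. So the boxes $C_n=h^n(C)$ shrink to a point $p$.

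On $C_n\setminus C_{n+1}$ take the field $\kappa^{-n}h^n_*W$, and outside $C$ take $\partial_z$. These fit together to give a smooth field without zeros on $\mathbb R^3\setminus\{p\}$. Multiply it by a function that is positive off $p$ and so flat at $p$ that the product extends smoothly.

**The orbits.** *If $x\notin T$, the orbit entering $C_n$ at $h^n(x,-2)$ exits at $h^n(x,2)$.* Indeed, the $W$-orbit of $(x,-2)$ crosses $h(C)$ finitely often. By (8.1) it does so over points $x'$ with $u(x')\ge2u(x)>0$. As $u$ is bounded, the claim follows by induction on the number of possible doublings, for all $n$ at once.

Say that an orbit is *captured at depth $n$* when it enters $C_n$, in either direction of time, over a point of $T$. By the claim, an orbit in $C_n$ *follows* an orbit of $h^n_*W$: the two agree outside $C_{n+1}$. It does so until it leaves $C_n$, or until the followed orbit meets $h^n(A)$. In the latter case it is captured at depth $n+1$. By induction on the depth, a captured orbit never leaves $C_n$ in that direction of time.

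Suppose an orbit other than $p$ tends to $p$ in negative time. For all large $n$ it is then captured at depth $n$ in negative time. It follows a $W$-orbit that leaves through the top, which by (2) never meets $A$. So it lies outside $C_{n+1}$ at arbitrarily negative times, a contradiction. For the tree, the same argument applies in positive time.

An orbit that follows a periodic orbit at depth $n$ is captured at depth $n+1$ in both directions, by (1). So it is contained in $C_n$, and every neighbourhood of $p$ contains an orbit other than $p$.

For the shell, suppose a positive half-orbit in $C$ does not tend to $p$. There is a largest $n$ such that it eventually stays in $C_n$. It then follows forever a half-orbit that misses $A$, contrary to (3).

For the tree, let $\Lambda\ne\{p\}$ be a minimal set in $C$, and let $n$ be largest with $\Lambda\subset C_n$. By minimality, no orbit of $\Lambda$ is captured at depth $n+1$. So such an orbit follows forever a $W$-orbit that is, or tends to, a periodic orbit. Since $\Lambda$ is closed, (1) gives a point $h^{n+1}(x,-2)\in\Lambda$ with $x\in T$. This point is captured, a contradiction. ∎

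### 8.2. Prescribing a return map

Call $\rho\ge0$ *tame* if each of its derivatives is $O(\rho^{1-\eta})$ for every $\eta\in(0,1)$. The usual bump functions built from $e^{-1/x}$ are tame, as are sums and products of tame functions. Put $J=[1/4,3/4]\subset\mathbb T$.

**Lemma 6.** *On $\mathbb T^2\times[0,1]$, with coordinates $(a,b,t)$, let $Y=\partial_a+\rho(b,t)\partial_b$, where $\rho$ is tame and vanishes near $t=0$ and for $b\in J$. Let $W'$ be a smooth field on $\mathbb T\times[0,1]$ supported in $0<t<3/4$, and let $\delta>0$. Every $C^\infty$ neighbourhood of $Y$ contains a field $Y'$ such that:*

*(i) $Y'b>0$, and the first return map to $\{b=0\}$, in the coordinates $(a,t)$, is the time-one map of $W'$;*

*(ii) near $t=0$, $Y'=\partial_a+q^{-1}\partial_b$ for some integer $q$;*

*(iii) along orbits, $t$ is constant in $\{t\ge3/4\}$, and varies by less than $\delta$ during each passage through $\{b\notin J\}$.*

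For $\rho=0$ this is a flow version of the theorem of [BGH]. Steps 2 and 3 below use their ideas. We give the proof because we need $\rho\neq0$, together with (ii) and (iii).

*Proof.* Let $W'$ be supported in $B=\mathbb T\times(e,3/4)$, with $e>0$. After adding a small tame bump function, we may assume $\rho>0$ on $[0,1/10]\times[e,3/4]$.

*Step 1: making all orbits periodic.* Put $\sigma=1/q$. Choose bump functions $\kappa_1,\kappa_2\ge0$ of integral one, supported in $(1/4,1/3)$ and $(2/3,3/4)$. Define
$$c_1(t)=\int_0^{1/4}\frac{\rho\,db}{\rho+\sigma},\qquad c_2(t)=\int_{3/4}^{1}\frac{\rho\,db}{\rho+\sigma},\qquad \frac1{\rho_q}=\frac1{\rho+\sigma}+q\,(c_1\kappa_1+c_2\kappa_2).$$
By tameness, every derivative of $c_i$ is $O(q^\eta)$ for every $\eta>0$. Now $\rho_q=\sigma/(1+c_1\kappa_1+c_2\kappa_2)$ on $J$, and $\rho_q=\rho+\sigma$ elsewhere. Hence $\rho_q\to\rho$ in $C^\infty$. Near $t=0$ we have $\rho_q=\sigma$.

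The function $\theta_q(b,t)=\int_0^b db/\rho_q$ equals $qb$ on $J_0=[1/3,2/3]$, and equals $q$ at $b=1$. In the coordinates $(a-\theta_q,b,t)$, the field $\partial_a+\rho_q\partial_b$ becomes $\rho_q\partial_b$. In these coordinates we shall take
$$Y'=\rho_q(\partial_b+R_b),$$
where $R_b$ is a $b$-dependent field with compact support in $B$. The return map is then the map generated by $R_b$, $0\le b\le1$. Over $J_0$, the added term in the original coordinates is
$$q^{-1}R_b(a-qb,t).\tag{8.2}$$

*Step 2: a dense group of return maps.* Call a diffeomorphism of $B$ *realizable* if, over any given subinterval of $J_0$, it is generated by fields $R_b=R_b^{(q)}$ for which (8.2) tends to zero in $C^\infty$ as $q\to\infty$. Compositions of realizable maps are realizable. So are the flows of the twist fields $\xi(t)\partial_a$ with compact support in $B$.

On $(-1,1)$ put $s=\sinh(t/(1-t^2))$. The field $V=\partial_s$ extends by zero to a smooth field on $\mathbb R$. The field
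$$Z=s\partial_s=\tanh\Big(\frac t{1-t^2}\Big)\frac{(1-t^2)^2}{1+t^2}\,\partial_t$$
extends smoothly with support arbitrarily close to $[-1,1]$. Transport the pair by any affine map that places the supports inside $(e,3/4)$. Writing $\Phi$ for flows, for each smooth function $\psi(a)$ we have
$$\Phi^1_{\psi V}=\Phi_Z^{\sqrt q}\circ\Phi^1_{e^{-\sqrt q}\psi V}\circ\Phi_Z^{-\sqrt q}.$$
The outer factors are independent of $a$ and contribute $O(q^{-1/2})$ to (8.2) in every $C^k$ norm. The middle factor contributes $O(q^ke^{-\sqrt q})$. Hence the flow of $\psi V$ is realizable.

Let $\mathcal G$ be the group generated by these flows and the twists. Let $\mathfrak g$ be the set of compactly supported fields on $B$ whose flows lie in the $C^\infty$ closure of $\mathcal G$. It is closed under $C^\infty$ limits and under push-forward by $\mathcal G$. It is a vector space by the Trotter product formula. It is therefore closed under brackets with twist fields.

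Affine copies of $V$ span a dense space of fields $v(t)\partial_t$, as one sees by approximating convolutions by Riemann sums. So $\mathfrak g$ contains all $\psi(a)v(t)\partial_t$. If $\xi'=1$ on the support of $v$, then
$$[\psi v\,\partial_t,\ \xi\partial_a]=\psi v\,\partial_a-\xi\psi'v\,\partial_t .$$
So $\mathfrak g$ also contains all $\psi v\,\partial_a$. By Fourier expansion it contains $W'$. Thus $\Phi^1_{W'}=G\circ E$, with $G$ realizable and $E$ compactly supported and as close to the identity as we wish.

*Step 3: removing the error.* Generate $E$ by a small field $R_b$ over $0<b<1/10$, using the linear isotopy. On $[0,1/10]\times[e,3/4]$ the functions $\rho_q$ and $\theta_q$ converge in $C^\infty$, because $\rho>0$ there. So the added term is small uniformly in $q$.

Choose $G$ first, so that this term is small enough, also for (iii). Then realize $G$ over $J_0$ with $q$ large. ∎

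### 8.3. Proof of Lemma 5

We construct a flow that can be renormalized infinitely often. At each level, orbits move away from $K$ by bounded factors and fall back towards it in a single step. The slow rise will give (a), and the sudden fall will give (b).

**The model.** Represent $b\in\mathbb T$ in $[-1/2,1/2)$. Given $0<\varepsilon\le1/100$, put $L=\log(1/\varepsilon)$ and $\tau=1/(100L)$. Choose a smooth $\varphi:\mathbb T\to[0,L]$ such that:

* $\varphi=0$ for $|b|\le0.6\tau$, and $\varphi\ge1$ for $b\le-0.8\tau$;
* $\varphi=L$ for $b\ge0.8\tau$ and for $b\le-1/10$;
* $\varphi'\ge-6/\tau$ everywhere.

Choose $v$ with compact support in $(0,1)$, with $0\le v(y)\le y$, and with $v(y)=y$ on $[\varepsilon,3/4]$. Define a diffeomorphism of the annulus by
$$H(b,t)=(b,y),\qquad y=\Phi_{v\partial_y}^{-\varphi(b)}(t).$$
Then $y\le t$, with equality for $|b|\le0.6\tau$, and
$$y\le\max(\varepsilon,\ e^{-\varphi(b)}t)\qquad\text{for }t\le3/4.\tag{8.3}$$

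Let $\rho=\tau\rho_1(b)\rho_2(t)$, where $\rho_1,\rho_2$ are tame with values in $[0,1]$. We take $\rho_1=1$ for $|b|\le1/10$ and $\rho_1=0$ for $|b|\ge1/5$. We take $\rho_2=1$ on $[\varepsilon,1/2]$, with support in $(0,3/4)$. The model field is
$$W_\varepsilon=H_*(\rho\,\partial_b).$$
It is supported in $0<y<3/4$ and satisfies $W_\varepsilon y=-\rho\varphi'v\le6y$.

Changing $H$ over $|b|>1/5$ does not change $W_\varepsilon$. So, given $d>0$, we may lower $y$ there, keeping $H$ equal to the identity near the boundary, and arrange that
$$y\le d/2\quad\text{on }H(J\times[0,3/4]).\tag{8.4}$$

**The induction.** At stage $n$ we have a number $\varepsilon_n$, a field $X_n$ on $\mathbb T^2\times[0,1]$, and global coordinates $(a,b,y)$ *of level $n$*. In these coordinates
$$X_n=\lambda_n(\partial_a+W_{\varepsilon_n}),$$
with $\lambda_n$ positive, and constant near $K$. Near $K$ the coordinates differ from the original ones by an automorphism of $\mathbb T^2$. Start with $\varepsilon_1=1/100$, $\lambda_1=1$ and the original coordinates.

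Choose $0<d_n\le\varepsilon_n$ so that the level $n$ set $\{y\le10^4d_n\}$ lies within distance $1/n$ of $K$. Arrange (8.4) with $d=d_n$, and put $\varepsilon_{n+1}=d_n/4$. Note that
$$\sum_{j\ge n}d_j\le\tfrac43d_n .$$
Apply Lemma 6 with $W'=W_{\varepsilon_{n+1}}$ and $\delta\ll d_n$. Set $X_{n+1}=\lambda_nH_*Y'$, where $H$ acts trivially on $a$.

By (i), the oriented orbit foliation of $X_{n+1}$ is the suspension of the time-one map of $W'$. This defines the coordinates $(a',b',y')$ of level $n+1$. They satisfy $a'=b$ everywhere, and $(b',y')=(a,y)$ on $\{b=0\}$. By (ii), near $K$ they are $(b,\,a-qb,\,y)$, and $\lambda_{n+1}$ is constant there.

Taking the perturbations small enough, we make $X_n$ converge in $C^\infty$ to a field $X$, as close to each $X_{n+1}$ as is needed below. Each $X_n$ is constant near $K$. So $X$ is a constant field plus a field flat along $K$.

**Visits.** A *visit of level $n$* of an orbit is a time at which the level $n$ coordinate $a$ is zero. Its *phase* and *height* are the level $n$ coordinates $b$ and $y$ at that time. Visits of level $n+1$ are the crossings of $\{b=0\}$ at level $n$.

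The *children* of a visit of level $n+1$ are the visits of level $n$ made while $b$ runs through $[-1/2,1/2)$ during that crossing. Since $b$ advances by less than $1/10$ between visits, there are at least two children. The descendants of a visit, at any lower level, are consecutive.

The flow of $X$ has the following properties.

**(H1)** The greatest height of a child of a level $n+1$ visit of height $t$ differs from $t$ by at most $d_n$.

**(H2)** From a level $n$ visit of height $y$ to the next one, the level $n$ height stays at most $e^6y+d_n$. In particular, if $y\le4d_n$, this arc stays within $1/n$ of $K$.

**(H3)** Consider a level $n+1$ visit of height $t\le2/5$. Its children of height greater than $2\varepsilon_n$ have phase in $[-1/10,1/10]$. Suppose its own phase is in $[-1/10,1/10]$. Then at most one child has height greater than $t/2+2\varepsilon_n$, and all children after that one have height at most $2\varepsilon_n$.

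We check these for $X_{n+1}$, with room to spare. They concern orbit arcs of bounded length, so they persist for $X$.

For (H1), the upper bound follows from $y\le t$, from (iii) and from (8.4). For the lower bound, the speed of $b$ relative to $a$ is at most about $\tau$. So some child lies in $|b|<0.6\tau$, where $y=t$.

Property (H2) follows from $W_\varepsilon y\le6y$.

The first part of (H3) follows from (8.3) and (8.4). The second is vacuous if $t<2\varepsilon_n$, by (H1). If $t\ge2\varepsilon_n$, the relative speed near $b=0$ is close to $\tau$. For a parent of phase $a_0$, the nearby children therefore have phases close to $\tau(j-a_0)$, $j\in\mathbb Z$. When $|a_0|\le1/10$, exactly one lies in $|b|<0.8\tau$. By (8.3) and (8.4), the earlier children have height at most $\max(\varepsilon_n,t/e)+d_n$, and the later ones at most $\varepsilon_n+d_n$. This proves (H3).

**The flow on $K$ is irrational.** A closed orbit would make a positive number of visits of each level per period. That number would be at least halved from each level to the next, which is impossible.

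**Ancestors.** Fix an orbit outside $K$. By (H2), for some large $m$ it has a visit $x_m$ of level $m$ and height greater than $4d_m$. Let $x_n$, $n\ge m$, be its ancestors, with heights $h_n$. By (H1), $h_{n+1}\ge h_n-d_n$. Hence the bounded sequence $h_n$ converges, and
$$h_n\ge h:=2d_m>0\qquad(n\ge m).$$

**Proof of (a).** For large $n$, (H2) shows that the level $n$ visit two places before $x_n$ has height at least $e^{-12}h/2$. Fix $k\ge m$ with $2d_k<e^{-12}h/4$. By (H1), that visit has a descendant of level $k$ and height at least $e^{-12}h/4$.

This descendant precedes $x_k$ by at least $2^{n-k}$ visits of level $k$, namely the descendants of the intermediate visit. Letting $n\to\infty$, the orbit meets a fixed compact set disjoint from $K$ at arbitrarily negative times.

**Proof of (b).** Suppose the orbit lies in $\mathbb T^2\times[0,1/4]$. By (H1), all its visits have height at most $1/4+\frac43d_1<2/5$. For all $n$ beyond some $n_0$,
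$$h_n>2\varepsilon_n,\qquad h_n>h_{n+1}/2+2\varepsilon_n .$$
By (H3), each such $x_n$ has phase in $[-1/10,1/10]$. It therefore has later siblings. By (H3) again, they all have height at most $2\varepsilon_n$.

Fix $k>n_0$. Because later siblings exist at every level, the level $k$ descendants of the $x_n$ extend indefinitely into the future. So every level $k$ visit after the descendants of $x_{k+1}$ descends from a later sibling of some $x_n$, $n\ge k+1$. By (H1) its height is at most
$$2\varepsilon_{k+1}+\tfrac43d_k<4d_k .$$
By (H2), the orbit eventually stays within $1/k$ of $K$. Since $k$ is arbitrary, it tends to $K$.

**Proof of (c).** At stage $n$ consider the field $\lambda_nH_*(\partial_a+(\rho+\sigma)\partial_b)$, with $\sigma>0$. On each invariant torus $t=\mathrm{const}$ it is orbit equivalent to a linear flow, so all its points are recurrent. Taking $n$ large and then $\sigma$ small, these fields approximate $X$ uniformly.

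If $K$ were an attractor, a small compact neighbourhood $V$ would be mapped into its interior at all times in some interval $[T,2T]$. The same would hold for the approximating fields. Their flows would then map $V$ into a fixed compact subset of $\operatorname{int}V$ at all times after $T$. No frontier point of $V$ could be recurrent, a contradiction. ∎

## References

[AK] D. V. Anosov, A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, *Trans. Moscow Math. Soc.* 23 (1970), 1–35.

[BGH] P. Berger, N. Gourmelon, M. Helfter, Every diffeomorphism is a total renormalization of a close to identity map, arXiv:2210.09064.

[BM] J.-C. Bénière, G. Meigniez, Flows without minimal set, *Ergodic Theory Dynam. Systems* 19 (1999), 21–30.

[BS] N. P. Bhatia, G. P. Szegő, *Stability Theory of Dynamical Systems*, Springer, 1970.

[F] A. Flores-Concha, On generic subsystems of a Smale space, arXiv:2610.40438.

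[GH] W. H. Gottschalk, G. A. Hedlund, *Topological Dynamics*, Amer. Math. Soc., 1955.

[I] T. Inaba, An example of a flow on a non-compact surface without minimal set, *Ergodic Theory Dynam. Systems* 19 (1999), 31–33.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Ku1] K. Kuperberg, A smooth counterexample to the Seifert conjecture, *Ann. of Math.* 140 (1994), 723–732.

[Ku2] K. Kuperberg, lecture abstract, Institute for Advanced Study, www.ias.edu/sites/default/files/math/hofer/kuperberg.pdf.

[PM] R. Pérez-Marco, Fixed points and circle maps, *Acta Math.* 179 (1997), 243–294.

[R] K. P. Rybakowski, *The Homotopy Index and Partial Differential Equations*, Springer, 1987.

[S] A. J. Schwartz, A generalization of a Poincaré–Bendixson theorem to closed two-dimensional manifolds, *Amer. J. Math.* 85 (1963), 453–458.

[T] P. Teixeira, Flows near compact invariant sets. Part I, *Fund. Math.* 223 (2013), 225–272. Our references are to the version of February 2012, arXiv:1110.1974.

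[UK] T. Ura, I. Kimura, Sur le courant extérieur à une région invariante; théorème de Bendixson, *Comment. Math. Univ. St. Paul.* 8 (1960), 23–39.

[W] F. W. Wilson, On the minimal sets of non-singular vector fields, *Ann. of Math.* 84 (1966), 529–536.
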